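\documentclass[journal]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{example}{Example}

\newcommand{\mK}{\mathcal{K}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\PI}{\mathrm{P}_{\mathrm{I}}}
\newcommand{\PII}{\mathrm{P}_{\mathrm{II}}}
\newcommand{\Pmm}{\mathrm{P}_{\mathrm{minmax}}}

\begin{document}

\title{Error Bounds for Equiangular Tight Frame Fingerprints without Sphere Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Digital fingerprints let the owner of a file trace a leaked copy, even when several recipients average their copies and add noise.
Mixon, Quinn, Kiyavash and Fickus bounded the worst-case error of correlation detection when the fingerprints form an equiangular tight frame.
Their upper bounds come from coherence, and their lower bound is imported from a sphere packing theorem.
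This paper gives a short, self-contained proof of both.
Sphere packing is replaced by the exchange of one colluder for one innocent user, which also yields a better constant.
If coalitions have at most $K$ members, the bounds hold for every $K$.
If they have exactly $K$ members, the original lower bound can fail for very large $K$, and we prove it in every case where it is true.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{content} owner can discourage leaks by giving each customer a slightly different copy of a file.
The main threat to such a scheme is collusion, since customers who pool their copies can weaken all of their marks at once.
Under the marking assumption of Boneh and Shaw~\cite{BS}, resisting collusion is a problem about discrete codes.
Under the distortion assumption, used by Cox et al.~\cite{Cox} and adopted here, it is a problem about vectors on a sphere.

Kiyavash, Moulin and Kalker~\cite{KMK} computed the error probability of simplex fingerprints and established their optimality properties.
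Kiyavash and Moulin~\cite{KM} derived a sphere packing lower bound for the problem of testing a user of interest.
Mixon, Quinn, Kiyavash and Fickus~\cite{MQKF} then proposed equiangular tight frames (ETFs), which serve many more users in a given dimension; see also the accounts in~\cite{Thesis,FJM}.
Their main result bounds the two worst-case error probabilities of the correlation detector \cite[Thm.~8]{MQKF} and places the minimax error between two Gaussian tails \cite[Thm.~9]{MQKF}.
The lower tail is quoted from~\cite{KM}.

The present paper proves this result from the definitions.
Every error probability in question is an explicit function of two numbers, $a$ and $b$, read from the Gram matrix.
The upper bounds then follow from one inequality.
That inequality is the coherence estimate already used in~\cite{MQKF} and familiar from sparse approximation~\cite{Tropp}, so in this half we only shorten the argument.
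The main simplification is in the lower bound, where the sphere packing theorem gives way to a one-user exchange.
We use two classical observations: Rankin's, that the squared norm of a sum of unit vectors bounds their mean inner product from below~\cite{Rankin}, and the fact that a maximal independent set in a graph is dominating~\cite{Ore}.
The resulting constant is the simplex value of~\cite{KMK}.
Our statements concern the detector and error criterion of~\cite{MQKF}; we neither reprove nor dispute the theorem of~\cite{KM} in its own setting.

Section~\ref{sec:setup} fixes the model.
Section~\ref{sec:design} recalls ETFs and gives a short proof of the distance bounds of~\cite{MQKF}.
Section~\ref{sec:error}, which does not use those bounds, proves the main result and determines its exact range of validity.

\section{Problem Setup}
\label{sec:setup}

This section restates the model of~\cite{MQKF} and makes the set of admissible coalitions explicit.

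\subsection{Mathematical model}

There are $M>N$ users, and user $m$ receives $s+f_m$, where $s\in\mathbb{R}^N$ is the host signal.
All fingerprints have energy $\|f_m\|^2=\gamma^2=ND_f>0$.
Write
\[
u_m:=f_m/\gamma,\qquad g_{ij}:=\langle u_i,u_j\rangle,\qquad \mu:=\max_{i\neq j}|g_{ij}|.
\]
Fix $1\leq K<M$.
An \emph{attack} consists of a nonempty coalition $\mK$ of at most $K$ users and weights $\alpha_k\geq0$ that sum to one and vanish outside $\mK$.
After removing $s$ from the forgery, the owner observes
\[
z=\sum_{k\in\mK}\alpha_kf_k+\epsilon,\qquad \epsilon\sim\mathcal{N}(0,\sigma^2\mathrm{I}_N),\quad\sigma>0.
\]

\subsection{Detection}

User $m$ is accused when $T_m:=\langle z,f_m\rangle/\gamma^2$ is at least a threshold $\tau$.
This statistic is Gaussian, with standard deviation $\sigma/\gamma$ and mean
\[
t_m:=\sum_{k\in\mK}\alpha_kg_{mk}.
\]
We call $t_m$ the \emph{score} of $m$, and write it as $t_m(\mK)$ when the weights on $\mK$ are equal.

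\subsection{Error probabilities}

Given a finite nonempty family of attacks, define
\begin{align*}
\PI(\tau)&:=\max_{(\mK,\alpha)}\ \max_{m\notin\mK}\ \mathrm{Prob}[T_m\geq\tau],\\
\PII(\tau)&:=\max_{(\mK,\alpha)}\ \min_{m\in\mK}\ \mathrm{Prob}[T_m<\tau],\\
\Pmm&:=\min_{\tau\in\mathbb{R}}\ \max\{\PI(\tau),\PII(\tau)\}.
\end{align*}
As in the defining formulas of~\cite{MQKF}, each probability on the right refers to a single user.

The minimax theorem concerns equal weights, and the family of attacks in~\cite{MQKF} can be read in two ways.
The \emph{bounded-size} model allows every coalition with $|\mK|\leq K$, as that paper's distance bounds do.
The \emph{fixed-size} model allows every coalition with $|\mK|=K$, as its fixed weight vector suggests.
We treat both.

\section{ETF Fingerprint Design}
\label{sec:design}

The fingerprints form an ETF when $\sum_m u_mu_m^{\mathsf T}$ is a multiple of the identity and $g_{ij}=\pm\mu$ for all $i\neq j$.
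In that case $M+M(M-1)\mu^2=\sum_{i,j}g_{ij}^2=M^2/N$, which gives the Welch value
\[
\mu=\sqrt{\frac{M-N}{N(M-1)}}.
\]
Unless an ETF is specified, our results apply to all equal-energy fingerprints.
The first one contains Theorems~2 and~6 of~\cite{MQKF}, which separate the coalitions that include a given user from those that do not.

\begin{thm}
\label{thm:dist}
Let $K\geq2$, and suppose $U=[u_1\cdots u_M]$ satisfies $\|Ux\|^2\geq(1-\delta)\|x\|^2$ for all $x$ with at most $2K$ nonzero entries.
Then any two distinct coalitions $A,B$ of size at most $K$ satisfy
\[
\bigg\|\frac1{|A|}\sum_{k\in A}u_k-\frac1{|B|}\sum_{k\in B}u_k\bigg\|^2\geq\frac{1-\delta}{K(K-1)}.
\]
The hypothesis always holds with $\delta=(2K-1)\mu$.
\end{thm}

\begin{proof}
We may assume $\delta\leq1$.
As in~\cite{MQKF}, take $x=\mathbf{1}_A/|A|-\mathbf{1}_B/|B|$, so that $\|x\|^2=|A\triangle B|/(|A||B|)$.
If $|A|\neq|B|$, the numerator is at least $1$ and the denominator at most $K(K-1)$.
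If $|A|=|B|$, the ratio is at least $2/K^2\geq1/(K(K-1))$.
For the last claim, expand the square to get $\|Ux\|^2\geq(1+\mu)\|x\|^2-\mu\|x\|_1^2$, and use $\|x\|_1^2\leq2K\|x\|^2$.
\end{proof}

\section{Error Analysis}
\label{sec:error}

\subsection{Type I and type II errors}

Let $a$ be the highest score of an innocent user, and let $b$ be the lowest level to which a coalition can hold all of its members:
\[
a:=\max_{(\mK,\alpha)}\max_{m\notin\mK}t_m,\qquad b:=\min_{(\mK,\alpha)}\max_{m\in\mK}t_m.
\]
Since the standard Gaussian tail function $Q$ is decreasing,
\begin{equation}
\label{eq:exact}
\PI(\tau)=Q\Big(\frac\gamma\sigma(\tau-a)\Big),\quad
\PII(\tau)=Q\Big(\frac\gamma\sigma(b-\tau)\Big).
\end{equation}

\begin{thm}[{cf.~\cite[Thm.~8]{MQKF}}]
\label{thm:types}
Suppose $\max_k\alpha_k\geq w$ for every attack in the family.
Then for every $\tau$,
\begin{align*}
\PI(\tau)&\leq Q\Big(\frac\gamma\sigma(\tau-\mu)\Big),\\
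\PII(\tau)&\leq Q\Big(\frac\gamma\sigma\big((1+\mu)w-\mu-\tau\big)\Big).
\end{align*}
\end{thm}

For a fixed list of weights one takes $w=\max_k\alpha_k$, and $w=1/K$ is always allowed.

\begin{proof}
Every user satisfies
\[
|t_m-\alpha_m|=\Big|\sum_{k\neq m}\alpha_kg_{mk}\Big|\leq\mu(1-\alpha_m).
\]
Applied to an innocent user and to a colluder of largest weight, this gives
\begin{equation}
\label{eq:ab}
a\leq\mu,\qquad b\geq(1+\mu)w-\mu.
\end{equation}
Now use \eqref{eq:exact}.
\end{proof}

\subsection{Minimax error analysis}

From here on, each coalition uses equal weights.
The two constants of~\cite{MQKF} are
\begin{align*}
d_{\mathrm{up}}&:=\frac{\gamma}{\sigma}\cdot\frac{1-(2K-1)\mu}{K},\\
d_{\mathrm{low}}&:=\frac\gamma\sigma\sqrt{\frac{M}{(M-1)K(K-1)}},
\end{align*}
with $d_{\mathrm{low}}=\infty$ if $K=1$.
We also use
\[
d_{\mathrm{sim}}:=\frac\gamma\sigma\cdot\frac{M}{(M-1)K},
\]
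which is smaller than $d_{\mathrm{low}}$ because $M(K-1)<(M-1)K$.

\begin{thm}[{cf.~\cite[Thm.~9]{MQKF}}]
\label{thm:main}
In both models, $\Pmm\leq Q(d_{\mathrm{up}}/2)$.
Moreover,
\[
\Pmm\geq Q(d_{\mathrm{sim}}/2)>Q(d_{\mathrm{low}}/2)
\]
in each of the following cases:
\begin{enumerate}
\item[(i)] the bounded-size model;
\item[(ii)] the fixed-size model with $K\leq(M+1)/2$;
\item[(iii)] the fixed-size model for an ETF with $K\leq M-1-1/\mu$.
\end{enumerate}
\end{thm}

\begin{proof}
In \eqref{eq:exact}, $\PI$ decreases with $\tau$, $\PII$ increases, and they agree at $\tau=(a+b)/2$.
Hence
\begin{equation}
\label{eq:gap}
\Pmm=Q\Big(\frac{\gamma}{2\sigma}(b-a)\Big),
\end{equation}
and \eqref{eq:ab} with $w=1/K$ gives the upper bound.
The lower bound follows from the two inequalities
\begin{equation}
\label{eq:two}
a\geq-\frac1{M-1},\qquad b\leq a+\frac{1-a}{K}.
\end{equation}

For the first, average $t_m(\mK)$ over all admissible pairs $(\mK,m)$ with $m\notin\mK$.
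By symmetry, the result is the mean of the $g_{ij}$ with $i\neq j$.
This mean is at least $-1/(M-1)$, since $M+\sum_{i\neq j}g_{ij}=\|\sum_iu_i\|^2\geq0$.

For the second, let $\mI$ be an inclusion-maximal set of users such that $g_{ij}\leq a$ for all distinct $i,j\in\mI$.
Take a coalition $\mK$ of $K$ users lying entirely inside or entirely outside $\mI$, and any $m\in\mK$.
If $\mK$ lies inside, then $t_m(\mK)\leq(1+(K-1)a)/K=a+(1-a)/K$.
If it lies outside, maximality gives some $n\in\mI$ with $g_{mn}>a$.
Exchanging $m$ for $n$ produces a coalition $\mK'$ of which $m$ is not a member, so
\[
t_m(\mK)=t_m(\mK')+\frac{1-g_{mn}}{K}\leq a+\frac{1-a}{K}.
\]
As $m\in\mK$ was arbitrary, \eqref{eq:two} follows.

It remains to see that $\mI$ or its complement has at least $K$ users.
In case (i), the one-user coalitions show that $g_{ij}\leq a$ for all $i\neq j$, so $\mI$ contains everyone.
In case (ii), take the larger of the two sets.
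In case (iii), $\mI$ again contains everyone if $a\geq\mu$.
Otherwise all pairs in $\mI$ have $g_{ij}=-\mu$, and $\|\sum_{i\in\mI}u_i\|^2\geq0$ gives $|\mI|\leq1+1/\mu\leq M-K$.
\end{proof}

The regular simplex has $g_{ij}=-1/(M-1)$ for all $i\neq j$, and so attains equality in both parts of \eqref{eq:two}.
Thus $d_{\mathrm{sim}}$ is the best constant that depends only on $M$, $K$ and $\gamma/\sigma$.

\subsection{Very large coalitions of fixed size}

For ETFs, Theorem~\ref{thm:main} leaves out only the lower bound for fixed-size coalitions that contain most of the users and omit fewer than $1+1/\mu$ of them.
For instance, the $195\times1456$ ETF simulated in~\cite{MQKF} has $\mu=1/15$, so every $K\leq1440$ is covered.
We finish by settling the remaining cases, and by showing that some exception is unavoidable.

Call two users of an ETF \emph{neighbors} if $g_{ij}=+\mu$, and let $p$ be the largest number of neighbors of any user.

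\begin{thm}
\label{thm:range}
For an ETF in the fixed-size model, the inequality $\Pmm\geq Q(d_{\mathrm{low}}/2)$ fails if and only if both of the following hold:
\begin{enumerate}
\item[(a)] every coalition of size $K$ has a member with $p$ neighbors in that coalition;
\item[(b)] $(1+\mu)^2(M-1)(K-1)>MK$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $q$ be the largest integer such that every coalition has a member with at least $q$ neighbors in it.
Then $q\leq\min\{p,K-1\}$, and (a) says that $q=p$.
The largest number of neighbors that an innocent user can have in a coalition is $r:=\min\{p,K\}$.
Counting signs gives $Ka=\mu(2r-K)$ and $Kb=1+\mu(2q-K+1)$, so
\[
K(b-a)=1+\mu-2\mu(r-q).
\]
If (a) fails, then $q<r$, so $b-a\leq(1-\mu)/K$ and \eqref{eq:gap} gives the inequality.
If (a) holds, then $q=r$ and $b-a=(1+\mu)/K$.
By \eqref{eq:gap}, the inequality then fails exactly under (b).
\end{proof}

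\begin{example}
Let $v_1,\ldots,v_4\in\mathbb{R}^3$ be unit vectors forming a regular tetrahedron, and consider the sixteen vectors $(v_i,v_j)/\sqrt2\in\mathbb{R}^6$, indexed by the cells of a $4\times4$ grid.
This is a standard spherical embedding of the lattice graph; see~\cite{BGOY} for the general construction.
The frame is tight because $\sum_iv_i=0$ and $\sum_iv_iv_i^{\mathsf T}=\frac43\mathrm{I}_3$.
Two distinct cells have inner product $1/3$ if they share a row or column, and $-1/3$ otherwise.
We therefore have an ETF with $\mu=1/3$ and $p=6$, and Theorem~\ref{thm:main}(iii) covers $K\leq12$.

Now take $K=13$.
The three innocent users miss some row and some column.
The cell where these meet belongs to the coalition along with its six neighbors, so (a) holds.
So does (b), which reads $320>208$.
Under the fixed-size reading, the lower bound of \cite[Thm.~9]{MQKF} is therefore false here, at the first value of $K$ that Theorem~\ref{thm:main} excludes.
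\end{example}

\end{document}
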